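# Strategically Robust Bidding at the No-Regret Rate under Partial Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

A bidding algorithm is strategically robust if an auctioneer who faces it cannot earn much more per round than Myerson's optimal revenue. Robustness and regret of order $\sqrt T$ are known to be compatible when a bidder sees what every bid would have earned. Under partial feedback, the known robust algorithms have rates $T^{3/4}$ and $T^{2/3}$.

We show that robustness is essentially free in every feedback model in which a bidder sees her own allocation and payment. We give a black-box reduction from any no-regret bidding algorithm for a known value distribution to a strategically robust algorithm that needs no prior. It allows any number of bidders and any auction formats with voluntary participation. With $K$ bids, a polynomial regret bound $R(T)$ becomes a bound of $O(R(T)+\sqrt{T\log K})$ on both regret and excess revenue per bidder. Under bandit feedback this gives $O(\sqrt{KT\log K})$, which is optimal up to the logarithm even for regret alone. The main idea is to carry out exploration as an exact best response to subsidized prices.

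## 1 Introduction

An auctioneer sells to $n$ bidders in each of $T$ rounds. The bidders run learning algorithms, and the auctioneer, who knows these algorithms, may change the auction from round to round. Braverman, Mao, Schneider and Weinberg (2018) showed that she can extract almost the entire welfare from a bidder who runs a standard algorithm such as EXP3. They also built a *strategically robust* algorithm: it has no regret, and it holds her revenue to $\mathsf{Mye}(\mathcal D)\cdot T+o(T)$, where $\mathsf{Mye}(\mathcal D)$ is the optimal one-round revenue. Their algorithm needs only bandit feedback, but its bound on the excess revenue is of order $T^{3/4}$.

Later work reached the rate $\sqrt T$ by assuming full information. Kumar, Schneider and Sivan (2024) did so with gradient ascent in quantile space. Zhao (2026), and independently Cai, Luo, Wei and Zheng (2026), showed that any online linear optimizer can replace gradient ascent. Zhao's theorem covers many bidders and all formats with monotone allocations and voluntary participation.

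These methods need a gradient that depends on the outcome of every bid. Often a bidder learns only whether she won and what she paid. For first-price auctions with such feedback, Kumar et al. (Section 6 of the current version) obtain the rate $T^{2/3}$. Without robustness, regret $\sqrt T$ is possible on any fixed bid grid. This leaves a basic question:

> Must a bidder who has to explore learn more slowly in order to resist manipulation?

We show that she need not, whatever else she observes besides her own outcome. In this section, $K\ge2$ is the number of nonzero bids.

**Theorem 1.1 (informal version of Theorem 4.1).** *Fix any feedback model in which a bidder sees her own allocation and payment. Suppose that a bidder who knows her value distribution can guarantee regret $R(T)$. Then a bidder who does not know it can guarantee regret*
$$R'(T)=O\big(R(T)\log^2T+\sqrt{T\log K}\big),$$
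*in such a way that, when all bidders do so, the auctioneer's expected revenue is at most $\mathsf{Mye}(\mathcal D)\cdot T+nR'(T)$. The factor $\log^2T$ disappears when $R$ is proportional to a fixed positive power of $T$.*

The formats need not be monotone, the priors need not have densities, and the auctioneer may sell several units or advertising positions. The reduction solves one linear program of polynomial size per round.

**Corollary 1.2 (informal version of Corollary 5.2).** *With unknown priors, regret and excess revenue per bidder can both be bounded as follows.*

| Formats and feedback | Bound | Lower bound for regret alone |
|---|---|---|
| Arbitrary formats, full information | $O(\sqrt{T\log K})$ | $\Omega(\sqrt{T\log K})$ |
| Arbitrary formats, bandit feedback | $O(\sqrt{KT\log K})$ | $\Omega(\sqrt{KT})$ |
| First-price, bids in $[0,1]$, win/loss feedback | $O(T^{2/3}\log^{1/3}T)$ | $\Omega(T^{2/3})$ |
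| First-price, bids in $[0,1]$, losers learn the bid needed to win | $O(\sqrt T\log T)$ | $\Omega(\sqrt T)$ |

In Theorem 1.1 the auctioneer sees bids but not values. If bidders know their own priors, as in Braverman et al. and Zhao, she may see past values too. For bandit feedback and monotone allocations, we obtain $O(\sqrt{KT\log T})$ even when priors are unknown and past values are public (Theorem 5.3). On a fixed bid grid, this improves the $T^{2/3}$ regret and revenue bounds of Kumar et al. in their own model.

### 1.1 Technical overview

**The obstacle.** A strategy that loses utility $\Delta$ can give the auctioneer extra revenue of order $\sqrt\Delta$. For example, take uniform values and the posted price $1/2$. A bidder who buys at all values above $1/2-\varepsilon$ loses $\varepsilon^2/2$ and pays an extra $\varepsilon/2$. Exploration that is cheap in regret can therefore be expensive in revenue.

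**Our approach.** Feedback depends on the bid and not on the value behind it. So, to simulate a strategy $\sigma$ with probability $\delta$, it suffices to place each bid at least $\delta$ times as often as $\sigma$ does. The best strategy subject to these quotas is an exact best response to prices reduced by the dual variables, so Myerson's theory applies to it. If $\sigma$ loses utility $\Delta$, the expected reduction is at most $2\delta\Delta$ (Lemma 3.1). This removes the square root.

Next we must choose $\delta$ without knowing $\Delta$. We keep one copy of the given algorithm for each rate $\delta=2^{-j}$, and charge a *toll* for using a copy. The tolls are large enough to cover the copy's regret, magnified by $1/\delta$. When a copy's strategy is good, we can afford to simulate it often. When it is bad, we outperform it, and the gain pays the toll of a slower copy. A minimax argument makes this choice before the auction is known (Lemma 3.2).

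Finally, we remove the prior by replacing each value with a surrogate computed from its sequential rank. The surrogates are exactly i.i.d. from a known distribution, so the given algorithm need not tolerate any estimation error.

### 1.2 Related work

The closest papers are the four discussed above. Cai et al. also treat unknown priors, for one bidder in first-price auctions with full information. With a known prior, they obtain $O(1)$ excess revenue in that setting. Kumar et al. also bound the gain from misreporting values to the algorithm. We do not recover these last two guarantees. Non-manipulability in general games is studied by Deng, Schneider and Sivan (2019), Arunachaleswaran et al. (2025) and Collina et al. (2026).

Balseiro et al. (2019) observed that feedback on a bid is informative for all values, and called this cross-learning. Schneider and Zimmert (2023) extended their regret bounds to unknown priors. Neither paper bounds revenue.

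Several of our tools come from elsewhere. Dual prices of an assignment problem are used to restore incentive compatibility by Hartline, Kleinberg and Malekian (2011) and by Bei and Huang (2011). We balance regret against revenue by approachability (Blackwell, 1956). Paying for a rarely sampled learner out of negative regret appears in Agarwal et al. (2017) and in Dann, Wei and Zimmert (2023). Those reductions assume that the learner is stable under importance weighting, which ours does not. The independence of randomized sequential ranks underlies online conformal prediction (Vovk, 2002).

## 2 Preliminaries

### 2.1 Single-parameter auctions

Bidder $i$ has a value drawn from an arbitrary distribution $\mathcal D_i$ on $[0,1]$, and $\mathcal D=\mathcal D_1\times\dots\times\mathcal D_n$. Feasible allocations form a compact downward-closed set $\mathcal X\subseteq[0,1]^n$. For a single item, $\mathcal X=\{x\ge0:\sum_ix_i\le1\}$. Let $\mathsf{Mye}(\mathcal D)$ be the optimal revenue of an incentive-compatible (IC) and individually rational (IR) auction, and put $G(z)=\max_{x\in\mathcal X}\langle z,x\rangle$.

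For a finitely supported distribution $P$ on $[0,1]$, let $\varphi_P$ be the positive part of the ironed virtual value. It is a nondecreasing function from $\operatorname{supp}P$ to $[0,1]$. We use the following standard facts.

**Lemma 2.1 (Myerson, 1981; see Elkind, 2007, for finite supports).** *Let $P,P_1,\dots,P_n$ be finitely supported.*

1. *Every IC and IR single-bidder rule $v\mapsto(x(v),p(v))\in[0,1]\times\mathbb R$ on $\operatorname{supp}P$ satisfies $\mathbb E\,p(v)\le\mathbb E\,\varphi_P(v)x(v)$.*
2. *For every $c\ge0$, we have $\mathbb E(\varphi_P(v)-c)_+=\sup_{r\in\mathbb R}(r-c)P(v\ge r)$.*
3. *$\mathsf{Mye}(P_1\times\dots\times P_n)=\mathbb E\,G(\varphi_{P_1}(v_1),\dots,\varphi_{P_n}(v_n))$. This is attained by an IC and IR auction on $[0,1]^n$ that first rounds each value down to the support.*

Write $d_{\rm Kol}$ for the Kolmogorov distance. Appendix A.1 proves the following consequence.

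**Lemma 2.2.** *For finitely supported $P_i$, we have $\mathsf{Mye}(P_1\times\dots\times P_n)\le\mathsf{Mye}(\mathcal D)+\sum_id_{\rm Kol}(P_i,\mathcal D_i)$.*

### 2.2 Repeated auctions with partial feedback

Bids are labelled by $B=\{0,\dots,K\}$ with $K\ge1$, and $L=\log_2(K+1)$. In each round the auctioneer chooses an allocation rule $B^n\to\mathcal X$, a payment rule $B^n\to[0,1]^n$, and a rule for sending signals. We require only *voluntary participation*: a bidder who bids $0$ pays nothing. Fresh values are then drawn from $\mathcal D$, and the bidders bid simultaneously, using independent private coins. The auctioneer knows $\mathcal D$ and the algorithms, and sees all past bids.

For one bidder, the auctioneer's choice and the other bids determine a *state* $\omega$. The state specifies a signal $h_\omega(b)$ for each bid $b$, and a *menu* $y_\omega$ in the box
$$Y=\{(x,p)\in[0,1]^B\times[0,1]^B:\ p(0)=0\}.$$
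A *feedback model* is a set $\Omega$ of possible states. In round $t$, the bidder bids $b_t$ and sees only $h_{\omega_t}(b_t)$. We write $y_t=(x_t,p_t)$ for that round's menu.

**Assumption 2.3.** The signal $h_\omega(b)$ reveals the allocation $x_\omega(b)$ and the payment $p_\omega(b)$.

The regret of bidder $i$ compares her with the best map from values to bids in hindsight:
$$\mathsf{Reg}_i=\mathbb E\Big[\mathbb E_{v\sim\mathcal D_i}\max_{b}\sum_t\big(vx_t(b)-p_t(b)\big)-\sum_t\big(v_tx_t(b_t)-p_t(b_t)\big)\Big].$$

Given a finitely supported prior $P$, a *strategy* is a map $\sigma:\operatorname{supp}P\to\Delta(B)$. With $v\sim P$ and $b\sim\sigma(v)$, let $f_\sigma$ be the distribution of $b$, and let $u(\sigma,y)=\mathbb E[vx(b)-p(b)]$.

**Definition 2.4.** A *base algorithm* receives a finitely supported prior $P$ and a horizon $H$, and maps its past bids and signals to a strategy $\sigma_t$. It *has regret $R$* if
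$$\mathbb E\Big[\max_\sigma\sum_{t\le H}\big(u(\sigma,y_t)-u(\sigma_t,y_t)\big)\Big]\le R(H)$$
for all $P$, all $H$, and all randomized adversaries who choose $\omega_t\in\Omega$ after seeing the past bids.

**Lemma 2.5.** *The same bound holds if the adversary may stop after any number $\tau\in[1,H]$ of rounds, with regret measured on those rounds.*

*Proof.* Let $\sigma^*$ be optimal for the first $\tau$ menus. Instead of stopping, the adversary can draw each remaining state uniformly from $\omega_1,\dots,\omega_\tau$. The strategy $\sigma^*$ is optimal for the mean of these menus. Hence each added round contributes nonnegative expected regret against $\sigma^*$. ∎

### 2.3 Discussion on the model assumptions

*Formats.* The set $\Omega$ may encode a restriction such as "first-price auctions only", and the base algorithm may exploit it. A randomized format is modelled by tossing its coins first. Thus the model includes bidders who see only whether they won and what they paid.

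*Base algorithms.* Definition 2.4 loses no generality as far as regret is concerned. If an algorithm uses private coins or past values, replace its strategy by its conditional expectation given its past bids and signals. This preserves the law of the bids and states, and the expected utility.

*Privacy.* We say that *values are public* if the auctioneer also sees the bidders' past values and coins. She never sees current values before choosing the format.

## 3 Exploring without overpaying

Fix a finitely supported prior $P$, and write $\varphi=\varphi_P$. The *overpayment* of a strategy $\pi$ on a menu $y=(x,p)$ is
$$e(\pi,y)=\mathbb E_{v\sim P,\,b\sim\pi(v)}\big[p(b)-\varphi(v)x(b)\big].$$
By Lemma 2.1(3), revenue exceeds Myerson's revenue by at most the sum of the bidders' overpayments. Let $u^*(y)=\max_\pi u(\pi,y)$.

### 3.1 Quotas and subsidies

**Lemma 3.1.** *Let $y\in Y$, let $\sigma$ be a strategy, and let $0<\delta\le1/2$. Put $\Delta=u^*(y)-u(\sigma,y)$. There is a strategy $\pi$ with $f_\pi\ge\delta f_\sigma$ coordinatewise such that*
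$$u(\pi,y)\ge u(\sigma,y)+\Delta/2\qquad\text{and}\qquad e(\pi,y)\le2\delta\Delta .$$

*Proof.* Let $\pi$ maximize $u(\pi,y)$ subject to $f_\pi\ge\delta f_\sigma$. One feasible choice plays $\sigma$ with probability $\delta$ and an optimal strategy otherwise. This gives the first inequality.

By linear programming duality, there is $\beta\in\mathbb R_{\ge0}^B$ such that $\pi$ maximizes $u(\cdot,y)+\langle\beta,f_{\cdot}\rangle$ over all strategies, and $\langle\beta,f_\pi\rangle=\delta\langle\beta,f_\sigma\rangle$. Comparing $\pi$ with $\sigma$ in this objective gives
$$(1-\delta)\langle\beta,f_\sigma\rangle\le u(\pi,y)-u(\sigma,y)\le\Delta .$$
Hence $\langle\beta,f_\pi\rangle\le2\delta\Delta$.

At every value, $\pi$ is a best response to the subsidized menu $(x,p-\beta)$, in which bid $0$ has a nonpositive price. The resulting rule is IC and IR. Lemma 2.1(1) gives $\mathbb E[p(b)-\beta(b)]\le\mathbb E[\varphi(v)x(b)]$, that is, $e(\pi,y)\le\langle\beta,f_\pi\rangle$. ∎

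### 3.2 Choosing the exploration rate

Let $\delta_j=2^{-j}$, and fix strategies $\sigma_1,\dots,\sigma_J$. A *plan* consists of a distribution $\theta$ over the levels $1,\dots,J$ and strategies $\pi_j$ with $f_{\pi_j}\ge\delta_jf_{\sigma_j}$. The next lemma shows that a toll $c_j$ can be paid at a net cost of only $O(\delta_jc_j)$ in both utility and revenue.

**Lemma 3.2.** *Let $c_1,\dots,c_J>0$ with $c_J\ge1$. For a plan and a menu $y$, define*
$$\begin{aligned}\mathcal E(y)&=\mathbb E_{j\sim\theta}\big[e(\pi_j,y)-24\delta_jc_j\big],\\ \mathcal U(y)&=\mathbb E_{j\sim\theta}\big[u(\sigma_j,y)-u(\pi_j,y)+c_j-2\delta_jc_j\big].\end{aligned}$$
*For every $\lambda\in[0,1]$, some plan satisfies $\lambda\mathcal E(y)+(1-\lambda)\mathcal U(y)\le0$ for all $y\in Y$. It can be found by a linear program of size polynomial in $J$, $K$ and $|\operatorname{supp}P|$.*

*Proof.* We first fix $y$ and find a plan with $\mathcal E(y)\le0$ and $\mathcal U(y)\le0$. Let $\Delta_j=u^*(y)-u(\sigma_j,y)\in[0,2]$, and take $\pi_j$ from Lemma 3.1. Let $k$ be the least level with $\Delta_k\le4c_k$. It exists because $c_J\ge1$.

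If $k=1$, put all mass on level $1$. Then $e(\pi_1,y)\le8\delta_1c_1$, so $\mathcal E(y)\le0$. Also $c_1=2\delta_1c_1$, so $\mathcal U(y)\le0$.

If $k>1$, let $\theta$ be the distribution on $\{k-1,k\}$ with $\theta_{k-1}\Delta_{k-1}=4\theta_kc_k$. Since $\delta_{k-1}=2\delta_k$,
$$\mathbb E_\theta\, e(\pi_j,y)\le2\theta_{k-1}\delta_{k-1}\Delta_{k-1}+2\theta_k\delta_k\Delta_k\le(16+8)\,\theta_k\delta_kc_k ,$$
so $\mathcal E(y)\le0$. Since $c_{k-1}<\Delta_{k-1}/4$,
$$\mathcal U(y)\le\theta_{k-1}(c_{k-1}-\Delta_{k-1}/2)+\theta_kc_k\le-\theta_{k-1}\Delta_{k-1}/4+\theta_kc_k=0 .$$

In the variables $\theta_j$ and $\theta_j\pi_j(b\mid v)$, plans form a polytope. The function $\lambda\mathcal E+(1-\lambda)\mathcal U$ is affine in the plan and affine in $y$. The minimax theorem therefore gives one plan that works for all $y$. The maximum of an affine function over the box $Y$ is a constant term plus a sum of positive parts, which gives the linear program. ∎

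## 4 From no regret to strategic robustness under partial feedback

For a regret bound $R$, define
$$R^\sharp(T)=\sqrt{TL}+\sum_{k:\,2^k<T}\ \sum_{j=1}^kR(2^{k-j}).$$

**Theorem 4.1.** *Suppose that the feedback model of each bidder $i$ satisfies Assumption 2.3 and has a base algorithm with regret $R_i$. Algorithm 2 below is not given $\mathcal D$, and has the following guarantees, with absolute constants.*

1. *If bidder $i$ runs it, then $\mathsf{Reg}_i=O(R_i^\sharp(T))$, however the others behave.*
2. *If all bidders run it, the expected revenue is at most $\mathsf{Mye}(\mathcal D)\cdot T+O\big(\sum_iR_i^\sharp(T)\big)$.*

*If each bidder knows her own prior, a variant has the same guarantees when values are public.*

If $R(H)\le CH^\rho$ for all $H\le T$, with $\rho>0$ fixed, then both sums are geometric and $R^\sharp(T)=O(CT^\rho+\sqrt{TL})$. For any nondecreasing $R$, we have $R^\sharp(T)\le R(T)\log_2^2T+\sqrt{TL}$. The minimax regret is nondecreasing by Lemma 2.5, so Theorem 1.1 follows.

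### 4.1 The meta-algorithm for a known prior

Let $N$ be a power of two. In this subsection and the next, one bidder plays at most $N$ rounds with i.i.d. values from a known, finitely supported $P$. The adversary sees the entire past. Fix $\gamma\ge\sqrt{L/N}$ and put
$$S=\gamma N+\sum_{j=1}^{\log_2N}R(N/2^j),\qquad\varepsilon=10^{-4},\qquad\eta=\varepsilon/S .$$

If $\gamma\ge1$, the algorithm always bids $0$. Otherwise, let $J$ be the least positive integer with $2^J\gamma\ge1$. Then $2^J\le\min\{2/\gamma,N\}$.

For each $j\le J$, we keep a copy of the base algorithm with prior $P$ and horizon $H_j=N/2^j$. It is restarted whenever it has received $H_j$ rounds, and the rounds between restarts form a *run*. A copy is *fresh* if it has received no round since it was last started.

**Algorithm 1.** Set $A=M=0$. In each round $t$:

1. Let $\sigma_j$ be the current strategy of copy $j$. Set its toll to
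$$c_j=2^j\gamma+4R(H_j)\cdot\mathbf 1[\text{copy }j\text{ is fresh}].$$
2. Compute the plan of Lemma 3.2 for $\lambda=\exp(\eta A)/(\exp(\eta A)+\exp(\eta M))$.
3. Draw a level $j_t\sim\theta$. Write $\delta_t,c_t,\sigma_t,\pi_t$ for the objects at that level. Observe $v_t$ and bid $b_t\sim\pi_t(v_t)$.
4. With probability $\delta_tf_{\sigma_t}(b_t)/f_{\pi_t}(b_t)$, set $I_t=1$ and forward the bid and its signal to copy $j_t$. Otherwise set $I_t=0$.
5. If $I_t=1$, let $\bar v_t$ be the mean value conditional on bidding $b_t$ under $\sigma_t$. Compute
$$\begin{aligned}\hat e_t&=p_t(b_t)-\varphi(v_t)x_t(b_t),\\ \hat d_t&=\frac{I_t}{\delta_t}\big(\bar v_tx_t(b_t)-p_t(b_t)\big)-\big(v_tx_t(b_t)-p_t(b_t)\big).\end{aligned}$$
6. Add $a_t=\hat e_t-25\delta_tc_t$ to $A$, and add $m_t=\hat d_t+c_t/2-2\delta_tc_t$ to $M$.

**Proposition 4.2.** *Algorithm 1 has regret $O(S)$, and $\mathbb E\sum_t\hat e_t\le O(S)$.*

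### 4.2 Analysis of the meta-algorithm

If $\gamma\ge1$, the regret is at most $N\le S$ and nothing is paid. So assume $\gamma<1$.

Let $\mathbb E_t$ and $\Pr_t$ be conditional on the past, on $\omega_t$, and on $j_t$. Step 4 gives
$$\Pr\nolimits_t(I_t=1,\ b_t=b)=\delta_tf_{\sigma_t}(b).\tag{1}$$
In particular $\mathbb E_tI_t=\delta_t$, and
$$\mathbb E_t\hat e_t=e(\pi_t,y_t),\qquad\mathbb E_t\hat d_t=u(\sigma_t,y_t)-u(\pi_t,y_t),\qquad\mathbb E_t\hat d_t^{\,2}\le\frac{2\,\mathbb E_tI_t}{\delta_t^2}+2\le\frac4{\delta_t}.\tag{2}$$

We first bound the net cost of the tolls.

**Lemma 4.3.** $\mathbb E\sum_t\delta_tc_t\le8S$.

*Proof.* Let $\nu_j$ be the number of nonempty runs of copy $j$. A run begins exactly when a round is forwarded to a fresh copy. By (1),
$$\mathbb E\nu_j=\delta_j\,\mathbb E\sum_t\mathbf 1[j_t=j\text{ and copy }j\text{ is fresh}].\tag{3}$$
Copy $j$ receives at most $\delta_jN=H_j$ rounds in expectation, so $\mathbb E\nu_j\le2$. Therefore $\mathbb E\sum_t\delta_tc_t\le\gamma N+4\sum_jR(H_j)\mathbb E\nu_j\le8S$. ∎

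Next, both counters stay small.

**Lemma 4.4.** *At the end of play, $\mathbb EA\le S/\varepsilon$ and $\mathbb EM\le S/\varepsilon$.*

*Proof.* We have $S\ge1$ and $\gamma S\ge\gamma^2N\ge1$. Also $\gamma/\delta_t\le c_t\le2+4S\le6S$. Hence
$$\eta\le\varepsilon\gamma\le\varepsilon\delta_tc_t,\qquad\eta c_t\le6\varepsilon,\qquad\eta/\delta_t\le2\varepsilon .$$
It follows that $\eta a_t\le1$ and $\eta m_t\le1$. Using $|\hat e_t|\le1$, the bound $|c_t/2-2\delta_tc_t|\le c_t/2$, and (2), we get
$$\begin{aligned}\eta a_t^2&\le2\eta+1250\,\eta(\delta_tc_t)^2\le3752\,\varepsilon\delta_tc_t\le\delta_tc_t/2,\\ \eta\,\mathbb E_tm_t^2&\le8\eta/\delta_t+\eta c_t^2/2\le11\varepsilon c_t\le c_t/4 .\end{aligned}$$
Since $\exp(z)\le1+z+z^2$ for $z\le1$,
$$\begin{aligned}\mathbb E_t\exp(\eta a_t)&\le1+\eta\big(\mathbb E_t\hat e_t-24\delta_tc_t-\delta_tc_t/2\big),\\ \mathbb E_t\exp(\eta m_t)&\le1+\eta\big(\mathbb E_t\hat d_t+c_t-2\delta_tc_t-c_t/4\big).\end{aligned}\tag{4}$$

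Drop the last term in each bracket, substitute (2), and average over $j_t$, which is drawn after $\omega_t$ is fixed. The right sides become $1+\eta\mathcal E(y_t)$ and $1+\eta\,\mathcal U(y_t)$. By the choice of $\lambda$ and of the plan, $\exp(\eta A)+\exp(\eta M)$ is a supermartingale. It starts at $2$, so Jensen's inequality gives $\mathbb EA,\mathbb EM\le(\ln2)/\eta$. ∎

Finally, the tolls cover the regret of the selected copies.

**Lemma 4.5.** $\displaystyle\mathbb E\max_\sigma\sum_t\big(u(\sigma,y_t)-u(\sigma_t,y_t)\big)\le16S+\frac14\,\mathbb E\sum_tc_t .$

*Proof.* Put $r_t(v,b)=vx_t(b)-p_t(b)-u(\sigma_t,y_t)\in[-2,2]$ and $w_t=I_t/\delta_t$. The left side is at most
$$\mathbb E\,\mathbb E_{v\sim P}\max_b\sum_t(1-w_t)r_t(v,b)\;+\;\mathbb E\,\mathbb E_{v\sim P}\max_b\sum_tw_tr_t(v,b).\tag{5}$$

*Step 1: the sampling error.* Fix $v$ and let $Z_t(b)=(1-w_t)r_t(v,b)$. Then $\mathbb E_tZ_t(b)=0$, $\mathbb E_tZ_t(b)^2\le4/\delta_t$, and $|Z_t(b)|\le4/\gamma$. With $\zeta=\gamma/16$, the process $\exp\big(\sum_t(\zeta Z_t(b)-4\zeta^2/\delta_t)\big)$ is a supermartingale for each $b$. Sum over $b$ and apply Jensen's inequality. The first term of (5) is at most
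$$\frac{\ln(K+1)}\zeta+4\zeta\,\mathbb E\sum_t\frac1{\delta_t}\le16S+\frac14\,\mathbb E\sum_t2^{j_t}\gamma .$$

*Step 2: the forwarded rounds.* By (1), the variables of a round can be sampled in a different order. First draw $\omega_t$, $j_t$ and $I_t$. If $I_t=1$, next draw $b_t\sim f_{\sigma_t}$. Then draw all remaining variables from their conditional law.

In this order, each copy's bids are drawn exactly as if it were playing alone. Condition on the start of a run, just before its first bid is drawn. The rest of the system then acts as a randomized adversary who sees the run's past bids and may stop it early. By Lemma 2.5, a run of copy $j$ has conditional expected regret at most $R(H_j)$.

Splitting the maximum over runs, the second term of (5) is at most $\sum_j2^jR(H_j)\mathbb E\nu_j$. By (3), this equals
$$\frac14\,\mathbb E\sum_t4R(H_{j_t})\mathbf 1[\text{copy }j_t\text{ is fresh}].$$
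Adding the two bounds proves the lemma. ∎

*Proof of Proposition 4.2.* By Lemmas 4.3 and 4.4,
$$\mathbb E\sum_t\hat e_t=\mathbb EA+25\,\mathbb E\sum_t\delta_tc_t\le O(S).$$
By (2), the regret equals the left side of Lemma 4.5 plus $\mathbb E\sum_t\hat d_t$. It is therefore at most
$$16S+\mathbb E\sum_t\big(\hat d_t+c_t/2\big)=16S+\mathbb EM+2\,\mathbb E\sum_t\delta_tc_t\le O(S).\qquad∎\tag{6}$$

### 4.3 Removing the prior

Let $Q_P(z)=\inf\{v:P([0,v])\ge z\}$ be the quantile function of $P$. To break ties between values, attach an independent uniform label to each.

**Algorithm 2.** Bid $0$ in round $1$. For $N=1,2,4,\dots$ with $N<T$, play the *epoch* of rounds $N+1,\dots,\min\{2N,T\}$ as follows.

1. Let $P$ be the empirical distribution of the bidder's first $N$ values. Start Algorithm 1 with $P$, $N$ and $\gamma=\sqrt{L/N}$.
2. In the $s$-th round of the epoch, let $\mathrm{rk}_s\in\{1,\dots,s\}$ be the rank of the current value among the $s$ values of this epoch, counted from the smallest.
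3. Draw $\xi_s$ uniformly from $(0,1)$ and set $U_s=(\mathrm{rk}_s-\xi_s)/s$. Give Algorithm 1 the surrogate value $\hat v_s=Q_P(U_s)$, and place its bid.

**Lemma 4.6.** *In each epoch of bidder $i$, the variables $U_s$ are i.i.d. uniform on $(0,1)$ and independent of earlier epochs. Moreover, $\mathbb E\,d_{\rm Kol}(P,\mathcal D_i)\le2/\sqrt N$, and the true value $v_s$ satisfies*
$$\mathbb E|\hat v_s-v_s|\le3/\sqrt s+2/\sqrt N .$$

The proof is in Appendix A.2.

### 4.4 Proof of the main theorem

Fix an epoch and a bidder $i$. Condition on everything before the epoch, and on all values and coins of the other parties. During the epoch, her true values affect the bids and states only through the variables $U_s$. So her surrogates are i.i.d. from her empirical distribution $P_i$, and each state is determined by her earlier surrogates and the earlier coins of Algorithm 1. Proposition 4.2 therefore applies. Write $S_{i,N}\ge\sqrt N$ for her value of $S$.

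*Regret.* On this epoch, $v\mapsto\max_b\sum_t(vx_t(b)-p_t(b))$ is nondecreasing and varies by at most $N$. Replacing $P_i$ by $\mathcal D_i$ thus changes the benchmark by at most $Nd_{\rm Kol}(P_i,\mathcal D_i)$. Replacing surrogates by true values changes her utility by at most $\sum_s|\hat v_s-v_s|$. Both changes are $O(\sqrt N)$ in expectation by Lemma 4.6. Her regret on the epoch is therefore $O(S_{i,N})$.

*Revenue.* Suppose that all bidders run Algorithm 2. The allocation in round $t$ lies in $\mathcal X$, so the total payment is at most
$$\sum_i\hat e_{i,t}+G\big(\varphi_{P_1}(\hat v_{1,t}),\dots,\varphi_{P_n}(\hat v_{n,t})\big).\tag{7}$$
Given the earlier epochs, the surrogate profile has law $P_1\times\dots\times P_n$. By Lemmas 2.1(3), 2.2 and 4.6, the last term has expectation at most $\mathsf{Mye}(\mathcal D)+2n/\sqrt N$. By Proposition 4.2, the expected excess revenue in the epoch is at most $O(\sum_iS_{i,N})$.

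Regret is subadditive over epochs, and $\sum_NS_{i,N}=O(R_i^\sharp(T))$. Round $1$ adds at most $1$ to the regret and nothing to the revenue. This proves parts 1 and 2.

If the bidder knows $\mathcal D_i$, she takes $U_s$ to be the true randomized quantile $W_s$ of her value, defined in Appendix A.2. This is uniform and independent of the entire past, and Lemma 4.6 still holds. The same proof then works with public values. ∎

## 5 Instantiating the meta-algorithm

A *feedback graph* is a known directed graph on $B$ with all self-loops. Bidding $b'$ reveals $x_t(b)$ and $p_t(b)$ whenever $b'\to b$. Let $\alpha$ be its independence number. Full information is the complete graph, and bandit feedback has only the loops.

Our base algorithm combines cross-learning with the implicit exploration of Kocák et al. (2014) and Neu (2015). Let
$$\ell_t(v,b)=\frac{1-vx_t(b)+p_t(b)}2\in[0,1],\qquad o_t(b)=\sum_{b'\to b}f_{\sigma_t}(b').$$
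For a parameter $g>0$, the algorithm is
$$\sigma_t(b\mid v)\propto\exp\Big(-g\sum_{s<t}\hat\ell_s(v,b)\Big),\qquad\hat\ell_t(v,b)=\frac{\ell_t(v,b)\mathbf 1[b_t\to b]}{o_t(b)+g}.\tag{8}$$
Put $\Gamma=1$ for full information, $\Gamma=K+1$ for bandit feedback, and $\Gamma=1+2\alpha\ln(1+1/g)$ for a general graph.

The next lemma allows the bids to be drawn slightly incorrectly. We need this freedom only for Theorem 5.3; elsewhere $o'_t=o_t$ and $\kappa=0$. The proof is in Appendix A.3.

**Lemma 5.1.** *Let $o'_t(b)$ be the probability that $b_t\to b$, given the past and the state. Suppose that $|o'_t(b)-o_t(b)|\le\kappa o_t(b)+g/2$ always, where $\kappa\in[0,1]$. Then for every stopping time $\tau\le H$,*
$$\mathbb E\max_\sigma\sum_{t\le\tau}\big(u(\sigma,y_t)-u(\sigma_t,y_t)\big)\le6\big(L/g+Hg\Gamma+H\kappa\big).$$

**Corollary 5.2.** *For $T\ge2$ and unknown priors, each bidder's regret and the excess revenue per bidder can simultaneously be made*

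1. *$O(\sqrt{TL})$ with full information;*
2. *$O(\sqrt{KTL})$ with bandit feedback;*
3. *$O(\sqrt{\alpha TL\log T})$ with a feedback graph.*

*In first-price auctions with reserve prices, with regret measured against all bids in $[0,1]$, they can be made*

4. *$O(T^{2/3}\log^{1/3}T)$ with win/loss feedback;*
5. *$O(\sqrt T\log T)$ when losers learn which bids would have won.*

*Proof.* For parts 1 and 2, take $g=\sqrt{L/(H\Gamma)}$. For part 3, we may assume $\alpha\le T$. Take $g=\sqrt{L/(\alpha H\log T)}$, so that $\Gamma=O(\alpha\log T)$. In each case Lemma 5.1 gives a bound proportional to $\sqrt H$, and we apply Theorem 4.1.

In a first-price auction, rounding a bid $b\le v$ up to a multiple of $1/K$ loses at most $1/K$ per round. Part 4 follows from part 2 with $K=\lceil(T/\log T)^{1/3}\rceil$. For part 5, a bid reveals the outcomes of all higher bids, whether it wins or loses. So $\alpha=1$, and we use part 3 with $K=T$. ∎

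The lower bounds in Corollary 1.2 are known, for $T$ large relative to $K$. A bidder of value $1$ who wins with every nonzero bid, at adversarial prices, faces the $K$-expert or the $K$-armed bandit problem (see Zhao, 2026, Section 5, and Auer et al., 2002). The last two lower bounds appear in Balseiro et al. (2019) and Kumar et al. (2024), respectively.

Unknown priors and public values can be handled together in the bandit case.

**Theorem 5.3.** *Suppose that feedback is bandit and that each bidder's allocation is nondecreasing in her bid. Even with unknown priors and public values, there is an algorithm with regret $O(\sqrt{KT\log T})$. When all bidders run it, the expected revenue is at most $\mathsf{Mye}(\mathcal D)\cdot T+O(n\sqrt{KT\log T})$.*

The proof is in Appendix A.4.

## 6 Discussion

For a bidder who sees her own outcome, resisting manipulation and not knowing the prior are both essentially free. Up to an additive $\sqrt{T\log K}$, and a factor that is constant for polynomial rates, the best robust rate is the minimax regret. Any improved regret bound in the sense of Definition 2.4 therefore carries over to a robust algorithm.

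Our bounds hold in expectation, and their constants are not optimized. We do not know whether the general reduction can handle unknown priors and public values at once. It also remains open whether the same equivalence holds for several bidders with multi-dimensional values. There we lack a bounded virtual value that each bidder can compute from her own prior.

## References

- Agarwal, Luo, Neyshabur, Schapire (2017). Corralling a band of bandit algorithms. COLT.
- Arunachaleswaran, Collina, Mansour, Mohri, Schneider, Sivan (2025). Swap regret and correlated equilibria beyond normal-form games. EC.
- Auer, Cesa-Bianchi, Freund, Schapire (2002). The nonstochastic multiarmed bandit problem. SIAM J. Comput.
- Balseiro, Golrezaei, Mahdian, Mirrokni, Schneider (2019). Contextual bandits with cross-learning. arXiv:1809.09582.
- Bei, Huang (2011). Bayesian incentive compatibility via fractional assignments. SODA.
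- Blackwell (1956). An analog of the minimax theorem for vector payoffs. Pacific J. Math.
- Braverman, Mao, Schneider, Weinberg (2018). Selling to a no-regret buyer. arXiv:1711.09176.
- Cai, Luo, Wei, Zheng (2026). Is online linear optimization sufficient for strategic robustness? arXiv:2602.12253.
- Collina, Fullerton, Liu, Weinberg (2026). Non-manipulability and approachability beyond two-player games. arXiv:2611.33562.
- Dann, Wei, Zimmert (2023). A blackbox approach to best of both worlds in bandits and beyond. arXiv:2302.09739.
- Deng, Schneider, Sivan (2019). Strategizing against no-regret learners. NeurIPS.
- Elkind (2007). Designing and learning optimal finite support auctions. SODA.
- Hartline, Kleinberg, Malekian (2011). Bayesian incentive compatibility via matchings. SODA.
- Kocák, Neu, Valko, Munos (2014). Efficient learning by implicit exploration in bandit problems with side observations. NeurIPS.
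- Kumar, Schneider, Sivan (2024). Strategically-robust learning algorithms for bidding in first-price auctions. arXiv:2402.07363.
- Myerson (1981). Optimal auction design. Math. Oper. Res.
- Neu (2015). Explore no more: improved high-probability regret bounds for non-stochastic bandits. NeurIPS.
- Schneider, Zimmert (2023). Optimal cross-learning for contextual bandits with unknown context distributions. arXiv:2401.01857.
- Vovk (2002). On-line confidence machines are well-calibrated. FOCS.
- Zhao (2026). From no-regret to strategically robust learning in repeated auctions. arXiv:2601.03853.

## A Supplementary proofs

### A.1 Proof of Lemma 2.2

Let $\mathcal D_i'$ be $\mathcal D_i$ rounded down to $\{0\}\cup\operatorname{supp}P_i$. Rounding fixes $P_i$, so $d_{\rm Kol}(P_i,\mathcal D'_i)\le d_{\rm Kol}(P_i,\mathcal D_i)$. The auction of Lemma 2.1(3) for $\mathcal D'$ earns the same revenue under $\mathcal D$. Hence $\mathsf{Mye}(\mathcal D')\le\mathsf{Mye}(\mathcal D)$.

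As a function of one coordinate $z_i\in[0,1]$, $G$ is convex, nondecreasing and $1$-Lipschitz. It is therefore a constant plus $\int(z_i-c)_+\,d\nu(c)$, for a measure $\nu$ on $[0,1]$ of mass at most $1$.

By Lemma 2.1(2), replacing $P_i$ by $\mathcal D'_i$ changes $\mathbb E(\varphi(v_i)-c)_+$ by at most $d_{\rm Kol}(P_i,\mathcal D'_i)$. By Lemma 2.1(3), it changes the optimal revenue by at most the same amount. Replacing the distributions one at a time proves the lemma. ∎

### A.2 Proof of Lemma 4.6

The relative order of the first $s$ labelled values is a uniform permutation. Permutations correspond bijectively to sequences $(\mathrm{rk}_1,\dots,\mathrm{rk}_s)$. So the ranks are independent and uniform, and the $U_s$ are i.i.d. uniform. They depend only on the current epoch.

The Dvoretzky–Kiefer–Wolfowitz inequality states that $\Pr(d_{\rm Kol}(P,\mathcal D_i)>z)\le2\exp(-2Nz^2)$. Integrating gives $\mathbb E\,d_{\rm Kol}(P,\mathcal D_i)\le2/\sqrt N$.

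Let $F$ and $Q$ be the distribution function and quantile function of $\mathcal D_i$. Since $U_s$ is uniform and independent of $P$,
$$\mathbb E|Q_P(U_s)-Q(U_s)|=\mathbb E\int_0^1|P([0,z])-F(z)|\,dz\le2/\sqrt N .$$

Let $\chi_s$ be the label of $v_s$, and set $W_s=F(v_s-)+\chi_s\big(F(v_s)-F(v_s-)\big)$. The $W_s$ are i.i.d. uniform. Almost surely they have the same order as the labelled values, and $v_s=Q(W_s)$.

Given $W_s=w$, the variable $\mathrm{rk}_s-1$ is binomial with parameters $s-1$ and $w$. Thus
$$\mathbb E[(U_s-w)^2\mid W_s=w]=\frac{(s-1)w(1-w)+1/12+(1/2-w)^2}{s^2}\le\frac1{3s}.$$
Fix $q\in[0,1]$. If exactly one of $U_s,W_s$ is at most $q$, then $|U_s-W_s|\ge|W_s-q|$. By Markov's inequality, this event has probability at most
$$\int_0^1\min\Big\{1,\frac1{3s(w-q)^2}\Big\}\,dw\le\frac4{\sqrt{3s}}\le\frac3{\sqrt s}.$$
Finally, $|Q(U_s)-Q(W_s)|$ is the measure of the set of $z\in[0,1]$ for which exactly one of $U_s,W_s$ is at most $F(z)$. Its expectation is therefore at most $3/\sqrt s$. The triangle inequality completes the proof. ∎

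### A.3 Proof of Lemma 5.1

*Step 1: a graph bound.* Write $f=f_{\sigma_t}$ and $o=o_t$. We claim that
$$\sum_b\frac{f(b)}{o(b)+g}\le\Gamma .\tag{9}$$
This is immediate for full information and for bandit feedback.

For a general graph, let $B_z=\{b:o(b)\le z\}$. In any subset of $B_z$ of positive $f$-mass, the $f$-weighted average mass of out-neighbours within the subset equals that of in-neighbours. The latter is at most $z$. So some vertex has out-neighbours of mass at most $z$ in the subset, and its in-neighbours also have mass at most $z$.

Starting from $B_z$, delete such a vertex with all its neighbours, and repeat. The chosen vertices form an independent set, so $f(B_z)\le2\alpha z$. The left side of (9) equals
$$\int_0^\infty\frac{f(B_z)}{(z+g)^2}\,dz\le2\alpha\ln(1+1/g)+1 .$$

*Step 2: the learner's losses.* For each $v$, the standard bound for exponential weights with nonnegative losses gives
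$$\sum_{t\le\tau}\langle\sigma_t(v),\hat\ell_t(v,\cdot)\rangle\le\min_b\sum_{t\le\tau}\hat\ell_t(v,b)+\frac Lg+\frac g2\sum_{t\le\tau}\sum_b\sigma_t(b\mid v)\hat\ell_t(v,b)^2 .$$
Average over $v\sim P$ and take expectations. Since $o'\le2(o+g)$, the last term contributes at most $Hg\Gamma$ by (9). Also,
$$1-\frac{o'}{o+g}\le\frac{3g}{2(o+g)}+\kappa .$$
So replacing $\hat\ell_t$ by $\ell_t$ on the left costs at most $H(3g\Gamma/2+\kappa)$.

*Step 3: the comparator's losses.* Fix $v$ and $b$, and put $q=g/(o_t(b)+g)$. Then $g\hat\ell_t/2\le q/2$ and $o'/(o+g)\le1-q/2+\kappa$. Given the past and the state,
$$\mathbb E\exp(g\hat\ell_t/2)\le1+\frac g2\ell_t\,(1-q/2+\kappa)(1+q/2)\le\exp\big(g(\ell_t+2\kappa)/2\big).$$
Sum the resulting supermartingales over $b$ and apply Jensen's inequality. This gives
$$\mathbb E\max_b\sum_{t\le\tau}\big(\hat\ell_t(v,b)-\ell_t(v,b)\big)\le2L/g+2H\kappa .$$

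The regret in losses is thus at most $3(L/g+Hg\Gamma+H\kappa)$. The regret in utilities is twice as large. ∎

### A.4 Proof of Theorem 5.3

We keep the epochs and the empirical distribution $P$ of Algorithm 2. Put
$$\Lambda=C_0\ln(2N),\qquad\gamma_0=\sqrt{(K+1)\Lambda/N},\qquad\gamma=100\gamma_0 ,$$
where $C_0$ is a large absolute constant. If $\gamma\ge1$, the bidder bids $0$ throughout the epoch, with regret at most $\gamma N$. So assume $\gamma<1$, which implies $L\le\Lambda$.

We make three changes.

- Rank the current value among itself and the $N$ values preceding the epoch. Set $U_t=(\mathrm{rk}_t-\xi_t)/(N+1)$ and $\hat v_t=Q_P(U_t)$.
- In Step 3 of Algorithm 1, bid the $U_t$-quantile of $f_{\pi_t}$.
- Use (8) as the base algorithm, with $g=\sqrt{\Lambda/((K+1)H)}$. In the tolls, use $R(H)=48\sqrt{(K+1)H\Lambda}$.

Then $S=O(\sqrt{KN\Lambda})$.

*Step 1: the ranks are nearly uniform.* Given the earlier epochs, the $U_t$ are i.i.d. from an absolutely continuous law $\mu$, and each is independent of the public past. With probability at least $1-1/N$, every interval $I\subseteq[0,1]$ satisfies
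$$\big|\mu(I)-|I|\big|\le\sqrt{|I|\Lambda/N}+\Lambda/N .\tag{10}$$
Indeed, if $I$ consists of $k\le N$ consecutive cells of length $1/(N+1)$, then $\mu(I)$ is distributed as the $k$-th smallest of $N$ uniform variables. Bernstein's inequality for the binomial distribution and a union bound handle these $O(N^2)$ intervals. Any other interval lies between two unions of consecutive cells that differ by at most two cells.

Failure of (10) costs $O(1)$ per bidder and epoch in expectation, so assume that it holds.

*Step 2: the estimates are nearly unbiased.* Write $f=f_{\pi_t}$, and let $f'$ be the actual conditional law of $b_t$. Each bid corresponds to an interval of $U_t$. By (10) and the Cauchy–Schwarz inequality, $\|f'-f\|_1\le2\gamma_0$. Also, $\mu$ is within Kolmogorov distance $2\gamma_0$ of uniform.

Suppose first that $U_t$ were uniform. Then $(\hat v_t,b_t)$ would be the monotone coupling of $P$ and $f$. Since $x_t$ and $\varphi$ are nondecreasing, the rearrangement inequality shows that its utility would be at least $u(\pi_t,y_t)$ and its overpayment at most $e(\pi_t,y_t)$.

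Under $\mu$, each of these two expectations changes by at most $4\gamma_0$. This is because $\hat v_tx_t(b_t)$ and $\varphi(\hat v_t)x_t(b_t)$ are monotone in $U_t$ with values in $[0,1]$, while the payment depends only on the bid.

Let $z_t=\mathbb E_tI_t/\delta_t$. The forwarding probability and $\bar v_t$ depend only on the bid, so
$$|z_t-1|\le2\gamma_0/\delta_t\le\min\{c_t/50,\,1/25\}.$$
Likewise, the mean of the first term of $\hat d_t$ is within $c_t/50$ of $u(\sigma_t,y_t)$. Therefore
$$\mathbb E_t\hat e_t\le e(\pi_t,y_t)+\delta_tc_t/25,\qquad\mathbb E_t\hat d_t\le u(\sigma_t,y_t)-u(\pi_t,y_t)+c_t/25,$$
and still $\mathbb E_t\hat d_t^{\,2}\le4/\delta_t$. The terms dropped from (4) absorb these errors, so Lemma 4.4 holds unchanged.

Identity (3) now holds up to a factor in $[24/25,26/25]$, and $\mathbb E\nu_j\le51/25$. So Lemma 4.3 holds with $9S$ in place of $8S$.

*Step 3: each run has small regret.* Fix the level, and write $H=\delta_tN$ and $f_\sigma=f_{\sigma_t}$. Put $\kappa_0=(K+1)g=\gamma_0/\sqrt{\delta_t}\le1/50$, and note that $\Lambda/H=\kappa_0g$.

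A forwarded bid has law $f''(b)=f_\sigma(b)f'(b)/(z_tf(b))$, where $f''(b)=0$ if $f(b)=0$. Using $f\ge\delta_tf_\sigma$, (10) and the AM–GM inequality,
$$f_\sigma(b)\Big|\frac{f'(b)}{f(b)}-1\Big|\le\sqrt{f_\sigma(b)\kappa_0g}+\kappa_0g\le\frac g4+2\kappa_0f_\sigma(b).$$
Summing over $b$ gives $|z_t-1|\le3\kappa_0$. It follows that $|f''(b)-f_\sigma(b)|\le g/2+6\kappa_0f_\sigma(b)$. Lemma 5.1 with $\kappa=6\kappa_0$ bounds the conditional expected regret of each run by
$$6(L/g+7H\kappa_0)\le48H\kappa_0=R(H).$$

*Step 4: regret.* In the proof of Lemma 4.5, split $1-w_t=(1-z_t)+(z_t-w_t)$. The first part costs at most $c_t/25$ per round. The second is centred, and its variance bound grows by a factor of at most $26/25$. Step 3 replaces Lemma 2.5, and the use of (3) costs the same factor. Thus Lemma 4.5 holds with $3/10$ in place of $1/4$.

The bias in the first term of $\hat d_t$ adds at most $c_t/50$ per round. Since $3/10+1/50<1/2$, the bound (6) still holds. So the regret with surrogate values and benchmark prior $P$ is $O(S)$, and $\mathbb E\sum_t\hat e_t\le O(S)$.

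Since $\lceil NU_t\rceil\in\{\mathrm{rk}_t-1,\mathrm{rk}_t\}$, the surrogate is adjacent to $v_t$ in the sorted list of the $N+1$ values. Exchangeability gives $\mathbb E|\hat v_t-v_t|\le2/(N+1)$. As in Section 4.4, the true regret on the epoch is $O(S)$.

*Step 5: revenue.* The last term of (7) is monotone in each bidder's $U_t$ and varies by at most $1$ in it. Its expectation is therefore at most $\mathsf{Mye}(P_1\times\dots\times P_n)+2n\gamma_0$. By Lemma 2.2, the expected excess revenue in the epoch is at most $O(nS)$. Summing over epochs proves the theorem. ∎
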